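\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\F}{\mathbb F}
\newcommand{\bfxi}{\bm{\xi}}
\newcommand{\bfeta}{\bm{\eta}}
\newcommand{\bfZ}{\bm{Z}}
\newcommand{\ci}{\perp\!\!\!\perp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{On Conditional Independence in Max-Stable Processes}
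\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two parts of a max-stable process are conditionally independent, given its values at finitely many sites. No density, stationarity or max-linear structure is assumed. The $D$-norm of the process and the observed values define a graph, and conditional independence holds if, and only if, no path in this graph joins the two parts through the conditioning sites.

It follows that pairwise conditional independence implies joint conditional independence, as it does for Gaussian processes, and that conditional independence forces deterministic relations in the generator. For a max-stable vector with a density, all conditional independences can be read off from the bivariate extremal coefficients.

The only standard max-stable Markov process in $C[0,1]$ is the completely dependent one. For conditioning on an arbitrary closed set we prove a necessary condition, which excludes every spatial Markov property for the fractional Brown--Resnick processes.
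\end{abstract}

\maketitle

\section{Introduction}

Max-stable processes are the limits of pointwise maxima of independent and identically distributed stochastic processes. Their structure was described by de Haan \cite{dehaan} and Gin\'e et al.\ \cite{ghv}. Aulbach et al.\ \cite{afh} condensed it into the formula $P(\bfeta\le f)=\exp(-\norm f_D)$, so that every question on dependence becomes a question on the $D$-norm. Independence and complete dependence are easily recognized in this way (Takahashi \cite{taka}, Aulbach et al.\ \cite{afh}). Conditional independence, on which Markov processes and graphical models rest, has been much harder to recognize.

To our knowledge it is understood in three special cases, and the answers look quite different. Papastathopoulos and Strokorb \cite{ps} considered max-stable vectors with a positive continuous density. They showed that subvectors which are conditionally independent, given all remaining components, are independent. This obstruction led Engelke and Hitz \cite{eh} and Engelke et al.\ \cite{eis} to base graphical models for extremes on a different notion, defined through the exponent measure. Dombry and Eyi-Minko \cite{dem14} proved that the stationary max-stable Markov chains are, up to time reversal, the max-autoregressive processes of order one. Am\'endola et al.\ \cite{aklt} found a complete separation criterion for max-linear Bayesian networks. These have many conditional independences, some of which depend on the observed values.

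Here we solve the problem for all max-stable laws and all finite conditioning sets $C$. A max-stable process is the pointwise maximum of a Poisson process of functions. Given its values $x$ on $C$, we join two sites if one Poisson function can matter at both of them. Theorem \ref{thm:main} states that, for almost every $x$, two sets of sites are conditionally independent exactly when no path leads from one to the other through $C$. Sufficiency is the easy half. Necessity says that the positive and negative dependences created by conditioning can never cancel.

We start from the conditional distributions of Dombry and Eyi-Minko \cite{dem13}; see Wang and Stoev \cite{ws} for the max-linear case. The use of homogeneity to compare terms of different growth goes back to \cite{ps}, and a graph depending on the observed values appears in \cite{aklt}. Our main new step is to show that the conditional law is a hard-core polymer model whose weights have a heredity property. The classical cluster expansion of such models (see Friedli and Velenik \cite[Chapter 5]{fv}) then produces a term that cannot vanish.

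In Section \ref{sec:cond} we derive this form of the conditional distributions. Section \ref{sec:main} contains the main theorem and its proof. In Section \ref{sec:cons} we apply it to pairwise conditional independence, to generators, to vectors with a density and to Markov processes in $C[0,1]$. Section \ref{sec:closed} treats conditioning on an infinite closed set, where we obtain a necessary condition but not a characterization.

Processes are set in bold face. We write $f_I$ for the restriction of a function $f$ to a set $I$, and inequalities between functions, strict ones included, are required at every site. The symbol $\bfxi_A\ci\bfxi_B\mid\bfxi_C$ denotes conditional independence, and $\abs\theta$ is the number of blocks of a partition $\theta$.

\section{Conditional Distributions of Max-Stable Processes}\label{sec:cond}

\subsection{The $D$-Norm and the Poisson Representation}

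Conditional independence of two families of random variables is decided by their finite subfamilies. We may therefore let the index set $T$ be finite or countable, and we do so until Subsection \ref{subsec:markov}.

A \emph{generator} is a process $\bfZ=(Z_t)_{t\in T}$ with $Z_t\ge0$ and $E(Z_t)=1$. It defines the $D$-norm $\norm f_D=E(\sup_t\abs{f_t}Z_t)$ for $f$ of finite support. On $\F:=[0,\infty)^T\setminus\set0$, with the product topology, put
\begin{equation}\label{eq:nu}
\nu(F):=\int_0^\infty P(r\bfZ\in F)\,r^{-2}\,dr .
\end{equation}
This \emph{exponent measure} is determined by the $D$-norm. It satisfies $\nu(f_t>y)=1/y$ and $\nu(\lambda F)=\nu(F)/\lambda$ for $\lambda>0$. In particular its support is invariant under dilations.

Let $\Phi$ be a Poisson process on $\F$ with intensity $\nu$, and put
\[
\xi_t:=\max_{f\in\Phi}f_t,\qquad t\in T.
\]
Then $\bfxi$ is a \emph{simple} max-stable process, and $\bfeta=-1/\bfxi$ is the \emph{standard} one with the above $D$-norm. Every max-stable process with nondegenerate margins is obtained from such a $\bfxi$ by strictly increasing transformations of the margins \cite{dehaan}. These do not affect conditional independence, so we work with $\bfxi$.

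We use the following fact repeatedly. A locally finite measure $\mu$ on $(0,\infty)^I$, $I$ finite, with $\mu(\lambda F)=\lambda^{-k}\mu(F)$ has the form $r^{-k-1}dr\otimes\sigma$ in polar coordinates. Hence a Borel set that meets every ray in a Lebesgue null set is $\mu$-null.

\subsection{Hitting Scenarios}

Fix a finite nonempty set $C\subset T$. A function $f\in\Phi$ \emph{hits} $c\in C$ if $f_c=\xi_c$. Almost surely each $c$ is hit by exactly one function. Grouping the sites hit by the same function gives a random partition $\Theta$ of $C$, the \emph{hitting scenario}. The function that hits $I\in\Theta$ is denoted by $\varphi^I$ and called \emph{extremal}. The remaining points form the process $\Phi^-=\set{f\in\Phi:f_C<\bfxi_C}$.

For $\emptyset\ne I\subset C$ let $\nu_I$ be the image of $\nu|_{\set{f_I>0}}$ under $f\mapsto f_I$. Let $\kappa_I(y,\cdot)$ be the conditional law of $f$ under $\nu$, given $f_I=y$. By polar decomposition it can be chosen such that $\kappa_I(\lambda y,\lambda F)=\kappa_I(y,F)$. For $x\in(0,\infty)^C$ and a partition $\theta$ of $C$ put
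\[
K_I(x,F):=\kappa_I\big(x_I,F\cap\set{f<x\text{ on }C\setminus I}\big),\qquad m_\theta:=\bigotimes_{I\in\theta}\nu_I .
\]

\begin{proposition}[Dombry and Eyi-Minko \cite{dem13}]\label{prop:dem}
With $V(x):=\nu(f_C\not<x)$,
\[
P\big(\bfxi_C\in dx,\ \Theta=\theta,\ \varphi^I\in df^I\text{ for }I\in\theta\big)=e^{-V(x)}\,m_\theta(dx)\prod_{I\in\theta}K_I(x,df^I).
\]
Given the extremal functions, $\Phi^-$ is a Poisson process whose intensity is the restriction of $\nu$ to $\set{f_C<\bfxi_C}$.
\end{proposition}

This is an instance of the multivariate Mecke formula \cite[Chapter 4]{lp}. Indeed, functions $f^I$ that equal $x$ on $I$ and lie below $x$ on $C\setminus I$ are the extremal ones precisely when all other points lie below $x$ on $C$.

The measure $m(dx):=\sum_\theta\norm x_\infty^{\abs\theta}m_\theta(dx)$ is invariant under dilations. We choose densities $d_\theta=dm_\theta/dm$ such that
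\begin{equation}\label{eq:hom}
d_\theta(x/\lambda)=\lambda^{\abs\theta}d_\theta(x),\qquad\lambda>0.
\end{equation}
The distribution of $\bfxi_C$ is equivalent to the restriction of $m$ to the cone
\[
\mathcal X:=\Big\{x:\ \sum_\theta d_\theta(x)\prod_{I\in\theta}K_I(x,\F)>0\Big\}.
\]
``Almost every $x$'' refers to this distribution unless another measure is named. For \emph{every} $x\in\mathcal X$ we define the conditional law $P_x$ of $\Phi$, given $\bfxi_C=x$, as follows. The scenario and the extremal functions have a law proportional to $d_\theta(x)\prod_{I\in\theta}K_I(x,df^I)$. Independently, $\Phi^-$ is Poisson with intensity
\[
W_\emptyset:=\nu|_{\set{f_C<x}}.
\]

\subsection{Cores and Clusters}

The measures $m_\theta$ may be mutually singular, so the weights $d_\theta(x)$ need not factorize over the blocks in an obvious way. The next lemma provides the factorization.

\begin{lemma}\label{lem:finest}
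For $m$-almost every $x$ the set $\set{\theta:d_\theta(x)>0}$ has a finest element $\beta(x)$.
\end{lemma}

\begin{proof}
The set is nonempty $m$-almost everywhere, so it suffices to show that it is closed under common refinements. Let $\mu$ be a finite measure equivalent to the restriction of $m$ to $\set{d_\theta>0,\,d_{\theta'}>0}$. Then $\mu\ll m_\theta$ and $\mu\ll m_{\theta'}$.

A finite measure that has a density with respect to a product measure is concentrated on the set where all its marginal densities are positive. It is therefore absolutely continuous with respect to the product of its own margins. Thus $\mu\ll\bigotimes_{I\in\theta}\mu_I$, where $\mu_I$ is the margin on $I$.

The projection of $\nu_J$ onto $I\cap J$ is dominated by $\nu_{I\cap J}$. So $\mu\ll m_{\theta'}$ gives $\mu_I\ll\bigotimes_{J\in\theta'}\nu_{I\cap J}$, empty intersections being omitted. Hence $\mu\ll m_{\theta\wedge\theta'}$ for the common refinement $\theta\wedge\theta'$. This means that $d_{\theta\wedge\theta'}>0$ holds $m$-almost everywhere on the set in question.
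\end{proof}

We call the blocks of $\beta(x)$ \emph{cores}, and nonempty unions of cores \emph{clusters}.

Fix a partition $\beta$. For a union $I$ of its blocks let $m^I$ be the product of the $\nu_J$ over the blocks $J\subset I$. Let $w_I$ be the density of the absolutely continuous part of $\nu_I$ with respect to $m^I$; for a single block $w_I=1$. The absolutely continuous part of a product is the product of the absolutely continuous parts. Therefore, for $m$-almost every $x$ with $\beta(x)=\beta$,
\[
d_\theta(x)=d_\beta(x)\prod_{I\in\theta}w_I(x_I)
\]
if $\theta$ is a partition into clusters, and $d_\theta(x)=0$ otherwise. For a cluster $I$ define the finite measure
\[
W_I:=w_I(x_I)\,K_I(x,\cdot),
\]
suppressing $x$ in the notation. For almost every $x$ we then have
\begin{equation}\label{eq:polymer}
P_x\big(\Theta=\theta,\ \varphi^I\in df^I\text{ for }I\in\theta\big)\ \propto\ \prod_{I\in\theta}W_I(df^I),
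\end{equation}
where $\theta$ runs through the partitions of $C$ into clusters. Moreover every $W_I$ is concentrated on $\supp\nu$, because $\kappa_I(y,\cdot)$ is for $\nu_I$-almost every $y$.

The following lemma is the key to the main theorem. It says that whatever a function can do while hitting a cluster, it can also do while hitting any part of that cluster.

\begin{lemma}[Heredity]\label{lem:her}
For $m$-almost every $x$, all clusters $J\subset I$ and all open sets $O\subset\F$,
\[
W_I(O)>0\quad\Longrightarrow\quad W_J(O)>0 .
\]
\end{lemma}

\begin{proof}
Fix $\beta$ and unions of blocks $J\subsetneq I$, and put $R:=I\setminus J$. We may take $O$ from a countable base. For a rational vector $y$ indexed by $C\setminus I$ put
\[
O_y:=O\cap\set{f<y\text{ on }C\setminus I},\qquad g(x_J,x_R):=w_I(x_I)\,\kappa_I(x_I,O_y).
\]
If $W_I(O)>0$, then $g(x_J,x_R)>0$ for some rational $y<x_{C\setminus I}$. Since there are only countably many choices, we may fix $y$ as well.

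For Borel sets $F\subset(0,\infty)^J$ and $z\in(0,\infty)^R$,
\begin{align*}
\int_F\kappa_J\big(x_J,O_y\cap\set{f_R<z}\big)\,\nu_J(dx_J)&=\nu\big(O_y\cap\set{f_J\in F,\ f_R<z}\big)\\
&\ge\int_F\int_{\set{z'<z}}g(x_J,z')\,m^R(dz')\,m^J(dx_J).
\end{align*}
Comparing absolutely continuous parts gives, for $m^J$-almost every $x_J$,
\begin{equation}\label{eq:her}
w_J(x_J)\,\kappa_J\big(x_J,O_y\cap\set{f_R<z}\big)\ \ge\ \int_{\set{z'<z}}g(x_J,z')\,m^R(dz').
\end{equation}
This holds first for all rational $z$, and then for all $z$ by monotone convergence. For $z=x_R$ and $y<x_{C\setminus I}$ the left side is at most $W_J(O)$.

It remains to show that the right side of \eqref{eq:her} is positive for $m^R$-almost every $z$ in $S:=\set{z:g(x_J,z)>0}$. Let $\Sigma$ be the support of $m^R|_S$, and let $N$ be the set of those $z\in S\cap\Sigma$ for which the right side vanishes. If $z\in N$ and $0<r<1$, then $\set{z'<z}$ is an open neighborhood of $rz$ that is null for $m^R|_S$. Hence $rz\notin\Sigma$. So $N$ meets every ray at most once. As $m^R$ is homogeneous, $m^R(N)=0$.

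By Fubini's theorem the exceptional $x$ form an $m_\beta$-null set, and $m\ll m_\beta$ on the set where $\beta(x)=\beta$.
\end{proof}

Taking $O=\F$ shows that $W_J(\F)>0$ for all cores $J$ and almost every $x$. Hence every cluster with $W_I(\F)>0$ occurs in $\Theta$ with positive $P_x$-probability: complete it to a partition by cores.

For $s\notin C$ let
\[
\ell_s=\ell_s(x):=\sup\set{a\ge0:P_x(\xi_s<a)=0}
\]
be the conditional lower endpoint of $\xi_s$. For every $a>0$, all points of $\Phi^-$ are below $a$ at $s$ with positive probability. Thus \eqref{eq:polymer} and Lemma \ref{lem:her} give, for almost every $x$,
\begin{equation}\label{eq:ell}
a>\ell_s\quad\Longleftrightarrow\quad W_J(f_s<a)>0\ \text{ for every core }J.
\end{equation}

\section{Conditional Independence}\label{sec:main}

\subsection{The Conditional Dependence Graph}

Given $\bfxi_C=x$, a function matters at a conditioning site if it hits that site. It can matter at any other site only if it exceeds the lower bound which $x$ enforces there.

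\begin{definition}
For $x\in\mathcal X$ the \emph{footprint} of $f\in\Phi$ is the set
\[
\set{c\in C:f_c=x_c}\cup\set{s\in T\setminus C:f_s>\ell_s(x)}.
\]
The \emph{conditional dependence graph} $G_x$ has vertex set $T$. Two distinct sites are adjacent if, with positive $P_x$-probability, some footprint contains both. A \emph{path through $C$} is a path all of whose interior vertices belong to $C$. A single edge is such a path.
\end{definition}

For almost every $x$ the edges can be read off from the measures $W_I$, and thus from the $D$-norm. For $c,c'\in C$ and $s,t\notin C$:
\begin{itemize}
\item $c$ and $c'$ are adjacent if, and only if, $W_I(\F)>0$ for a cluster $I\ni c,c'$;
\item $s$ and $c$ are adjacent if, and only if, $W_I(f_s>\ell_s)>0$ for a cluster $I\ni c$;
\item $s$ and $t$ are adjacent if, and only if, $W_I(f_s>\ell_s,\,f_t>\ell_t)>0$ for a cluster $I$ or for $I=\emptyset$.
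\end{itemize}

\begin{theorem}\label{thm:main}
Let $\bfxi$ be an arbitrary simple max-stable process on $T$ and let $C\subset T$ be finite and nonempty. For almost every $x$ and all disjoint $A,B\subset T\setminus C$ the following are equivalent:
\begin{itemize}
\item[(i)] $\bfxi_A$ and $\bfxi_B$ are independent, given $\bfxi_C=x$;
\item[(ii)] $G_x$ contains no path from $A$ to $B$ through $C$.
\end{itemize}
In particular, $\bfxi_A\ci\bfxi_B\mid\bfxi_C$ if, and only if, {\rm(ii)} holds for almost every $x$.
\end{theorem}

In contrast to a Markov network, the conditioning sites transmit dependence here and do not block it. The next example shows that the answer depends on fine properties of the generator, and not just on its support.

\begin{example}
Let $Y_1$, $Y_2$ and $(U_1,U_2)$ be independent and simple max-stable, where $(U_1,U_2)$ has a strictly positive generator $(Z_1,Z_2)$. Put
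\[
\xi_s=Y_1,\qquad\xi_t=Y_2,\qquad\xi_i=\tfrac12\max(Y_i,U_i),\quad i=1,2,
\]
and $C=\set{1,2}$. Then $\xi_s\ci\xi_t\mid\bfxi_C$ if, and only if, the law of $Z_1/Z_2$ is singular with respect to Lebesgue measure.

Indeed, the only possible edges are $s1$, $12$ and $2t$. Suppose the law is singular. For almost every $x$, either there are two cores and $w_C=0$, so that the edge $12$ is missing, or $C$ is a core. In the second case $W_C$ is concentrated on $\set{f_s=f_t=0}$, so the other two edges are missing. If the law has an absolutely continuous part, then with positive probability there are two cores and $w_C>0$. Then $\ell_s=\ell_t=0$ by Lemma \ref{lem:her} and \eqref{eq:ell}, and all three edges are present.

The case $U_1=U_2$ is a max-linear model of the kind studied in \cite{aklt}. A ratio with the Cantor distribution on $[1/2,3/2]$ gives conditional independence as well.
\end{example}

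\subsection{Proof of the Main Theorem}

We need two standard facts on cluster expansions, and include the short proof.

\begin{lemma}\label{lem:cluster}
Let $\mathcal I$ be a finite family of nonempty sets, with one formal variable $z_I$ for each $I\in\mathcal I$. Put $\Xi:=\sum_{\mathcal J}\prod_{I\in\mathcal J}z_I$, where $\mathcal J$ runs through the subfamilies of pairwise disjoint sets, the empty one included. The power series $\log\Xi$ has the following properties.
\begin{itemize}
\item[(a)] A monomial has coefficient zero unless its sets form a connected family, two sets being linked if they intersect.
\item[(b)] If $I_1,\dots,I_n$ are distinct, and $I_i$ meets $I_j$ exactly when $\abs{i-j}\le1$, then $z_{I_1}\cdots z_{I_n}$ has coefficient $(-1)^{n-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Set all variables that do not occur in the monomial equal to zero. If the remaining family is disconnected, then $\Xi$ is a product of two polynomials in disjoint sets of variables. This gives (a).

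For (b) let $\Xi_k$ belong to $I_1,\dots,I_k$, with $\Xi_0=\Xi_{-1}=1$. Then $\Xi_k=\Xi_{k-1}+z_{I_k}\Xi_{k-2}$. So $\rho_k:=\Xi_{k-1}/\Xi_k$ satisfies $\rho_k=1/(1+z_{I_k}\rho_{k-1})$ and $\rho_0=1$. The part of $\log\Xi_n$ that is linear in $z_{I_n}$ is $z_{I_n}\rho_{n-1}$. The part of $\rho_k$ that is linear in $z_{I_k}$ is $-z_{I_k}\rho_{k-1}$. Now iterate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We discard the null set of $x$ for which one of the statements of Section \ref{sec:cond} fails.

\emph{(ii) implies (i).} Let $D$ be the set of those $c\in C$ that can be reached from $A$ by a path through $C$. By (ii) there is no edge between $A\cup D$ and $B\cup(C\setminus D)$. In particular, every cluster with $W_I(\F)>0$ lies in $D$ or in $C\setminus D$. The weights \eqref{eq:polymer} therefore factorize, and the extremal functions hitting $D$ are independent of those hitting $C\setminus D$.

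Split $\Phi^-$ into the functions whose footprint meets $A$ and the others. These are two independent Poisson processes. Let $\Phi_1$ consist of the first of them together with the extremal functions hitting $D$, and let $\Phi_2$ be the rest of $\Phi$. Then $\Phi_1$ and $\Phi_2$ are independent under $P_x$. Almost surely no footprint from $\Phi_2$ meets $A$ and no footprint from $\Phi_1$ meets $B$. Since $\xi_s\ge\ell_s$ almost surely,
\[
\xi_s=\max\Big(\ell_s,\sup_{f\in\Phi_1}f_s\Big),\ s\in A,\qquad\xi_t=\max\Big(\ell_t,\sup_{f\in\Phi_2}f_t\Big),\ t\in B.
\]
This proves (i).

\emph{(i) implies (ii).} There are countably many pairs of sites, so it suffices to treat $A=\set s$ and $B=\set t$. Let $\mathcal N$ be the set of $x\in\mathcal X$ for which $\xi_s$ and $\xi_t$ are independent under $P_x$. By the polar decomposition of $m$, for almost every $x\in\mathcal N$ the set $\set{\lambda>0:x/\lambda\in\mathcal N}$ has positive Lebesgue measure. Fix such an $x$ and write $\beta=\beta(x)$.

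\smallskip
\emph{Step 1: Separating the exponential factor.} For $a,b\in(0,\infty]$ put
\begin{align*}
Q_{ab}(\lambda)&:=\sum_\theta\lambda^{\abs\theta}\prod_{I\in\theta}W_I(f_s<a,\,f_t<b),\\
N_{ab}&:=W_\emptyset(f_s\ge a\text{ or }f_t\ge b)<\infty,
\end{align*}
the sum being over the partitions into clusters. By \eqref{eq:hom} and the homogeneity of $\kappa_I$ and $\nu$,
\[
P_{x/\lambda}\big(\xi_s<a/\lambda,\ \xi_t<b/\lambda\big)=\frac{Q_{ab}(\lambda)}{Q_{\infty\infty}(\lambda)}\,e^{-\lambda N_{ab}} .
\]
Independence under $P_{x/\lambda}$ thus gives
\begin{equation}\label{eq:exp}
Q_{ab}(\lambda)\,Q_{\infty\infty}(\lambda)\,e^{\lambda\Delta}=Q_{a\infty}(\lambda)\,Q_{\infty b}(\lambda),\qquad\Delta:=W_\emptyset(f_s\ge a,\,f_t\ge b).
\end{equation}
This holds on a set of $\lambda$ of positive measure, hence for all $\lambda$ by analyticity. If $a>\ell_s$ and $b>\ell_t$, the right side is a nonzero polynomial. It follows that $\Delta=0$ and
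\begin{equation}\label{eq:poly}
Q_{ab}\,Q_{\infty\infty}=Q_{a\infty}\,Q_{\infty b}.
\end{equation}

\smallskip
\emph{Step 2: The sites $s$ and $t$ are not adjacent.} By Step 1 the open set $\set{f_C<x,\,f_s>\ell_s,\,f_t>\ell_t}$ is $\nu$-null, so it is disjoint from $\supp\nu$. If some $f\in\supp\nu$ satisfied $f_C\le x$, $f_s>\ell_s$ and $f_t>\ell_t$, then $rf\in\supp\nu$ would lie in this open set for $r<1$ close to $1$. Hence
\begin{equation}\label{eq:excl}
W_I(f_s>\ell_s,\,f_t>\ell_t)=0\quad\text{for every cluster $I$ and for }I=\emptyset.
\end{equation}

\smallskip
\emph{Step 3: No core can affect both sites.} Suppose now that $s,c_1,\dots,c_k,t$ is a path in $G_x$ with $k\ge1$ and $c_i\in C$. By Lemma \ref{lem:her}, the core $J$ containing $c_1$ has $W_J(f_s>\ell_s)>0$. Choose a finite $a>\ell_s$ with $W_J(f_s>a)>0$, and such that $W_I(f_s=a)=0$ for all clusters $I$. Choose $b>\ell_t$ in the same way for the core containing $c_k$. For a cluster $I$ and $i,j\in\set{0,1}$ put
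\[
u_I:=W_I(\F),\quad p_I:=W_I(f_s>a),\quad q_I:=W_I(f_t>b),\quad e_I^{ij}:=u_I-ip_I-jq_I .
\]
By \eqref{eq:excl}, the polynomials $Q_{\infty\infty},Q_{a\infty},Q_{\infty b},Q_{ab}$ are equal to $\sum_\theta\lambda^{\abs\theta}\prod_{I\in\theta}e_I^{ij}$ with $ij=00,10,01,11$, respectively. The coefficient of $\lambda^{2\abs\beta}$ in \eqref{eq:poly} gives
\begin{equation}\label{eq:top}
\prod_{J\in\beta}e_J^{11}e_J^{00}=\prod_{J\in\beta}e_J^{10}e_J^{01}.
\end{equation}
The factors on the right are positive by \eqref{eq:ell}. The factors on the left are nonnegative, and $e_J^{10}e_J^{01}-e_J^{11}e_J^{00}=p_Jq_J\ge0$. So $p_Jq_J=0$ for every core $J$. The nonempty sets of cores
\[
\mathcal P:=\set{J\in\beta:p_J>0},\qquad\mathcal Q:=\set{J\in\beta:q_J>0}
\]
are thus disjoint, and $e_J^{ij}>0$ for all cores $J$ and all $i,j$.

\smallskip
\emph{Step 4: Shortest paths do not cancel.} Call two distinct cores $J,J'$ \emph{neighbors} if $u_{J\cup J'}>0$. Lemma \ref{lem:her} shows:
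\begin{itemize}
\item if $u_I>0$, then the cores in $I$ are pairwise neighbors;
\item if $p_I>0$, then all cores in $I$ belong to $\mathcal P$;
\item if $q_I>0$, then all cores in $I$ belong to $\mathcal Q$.
\end{itemize}
The path $c_1,\dots,c_k$ therefore leads from $\mathcal P$ to $\mathcal Q$ along neighbors. Let $n\ge1$ be the distance between $\mathcal P$ and $\mathcal Q$ in the neighbor graph.

Let $\mathcal I$ be the family of clusters $I$ with $u_I>0$ that consist of $n(I)\ge2$ cores. In the polynomial $\Xi$ of Lemma \ref{lem:cluster} substitute
\[
z_I=\varepsilon^{n(I)-1}z_I^{ij},\qquad z_I^{ij}:=e_I^{ij}\Big/\prod_{J\in\beta,\,J\subset I}e_J^{ij},
\]
and call the result $\Xi^{ij}(\varepsilon)$. Then
\[
\sum_\theta\lambda^{\abs\theta}\prod_{I\in\theta}e_I^{ij}=\lambda^{\abs\beta}\Big(\prod_{J\in\beta}e_J^{ij}\Big)\,\Xi^{ij}(1/\lambda).
\]
So \eqref{eq:poly} and \eqref{eq:top} yield the identity of power series in $\varepsilon$
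\begin{equation}\label{eq:mixed}
\log\Xi^{11}-\log\Xi^{10}-\log\Xi^{01}+\log\Xi^{00}=0 .
\end{equation}

We compute the coefficient of $\varepsilon^n$ on the left. The number $z_I^{ij}$ does not depend on $i$ unless $I$ contains a core from $\mathcal P$. It does not depend on $j$ unless $I$ contains a core from $\mathcal Q$. By Lemma \ref{lem:cluster}(a), a monomial that contributes to \eqref{eq:mixed} must therefore involve distinct clusters $I_1,\dots,I_r$ such that consecutive ones intersect, $I_1$ contains a core from $\mathcal P$, and $I_r$ contains a core from $\mathcal Q$. The cores in each $I_h$ are pairwise neighbors, so $r\ge n$. The order of the monomial in $\varepsilon$ is at least $r$. It equals $n$ only if the monomial is $z_{I_1}\cdots z_{I_n}$ with $I_h=J_{h-1}\cup J_h$, where $J_0,\dots,J_n$ is a shortest path from $\mathcal P$ to $\mathcal Q$.

On such a path only $J_0$ belongs to $\mathcal P$ and only $J_n$ belongs to $\mathcal Q$. Hence $p_{I_h}=q_{I_h}=0$ for all $h$, and
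\[
\prod_{h=1}^nz_{I_h}^{ij}=\frac{u_{J_0}}{u_{J_0}-ip_{J_0}}\cdot\frac{u_{J_n}}{u_{J_n}-jq_{J_n}}\cdot\prod_{h=1}^nz_{I_h}^{00}.
\]
By Lemma \ref{lem:cluster}(b), the coefficient of $\varepsilon^n$ in \eqref{eq:mixed} is
\[
(-1)^{n-1}\sum_{(J_0,\dots,J_n)}\frac{p_{J_0}}{u_{J_0}-p_{J_0}}\cdot\frac{q_{J_n}}{u_{J_n}-q_{J_n}}\cdot\prod_{h=1}^nz_{J_{h-1}\cup J_h}^{00},
\]
where the sum runs over all shortest paths. It is nonempty and all its terms are positive. This contradicts \eqref{eq:mixed} and completes the proof.
\end{proof}

\section{Consequences}\label{sec:cons}

\subsection{Pairs of Sites and Generators}

Pairwise independent components of a max-stable vector are jointly independent (see Resnick \cite[Section 5.5]{res}). This remains true after conditioning, although the conditional law is in general not max-stable.

\begin{corollary}\label{cor:pair}
Let $A,B,C$ be disjoint and $C$ finite. Then $\bfxi_A\ci\bfxi_B\mid\bfxi_C$ if, and only if, $\xi_s\ci\xi_t\mid\bfxi_C$ for all $s\in A$ and $t\in B$.
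\end{corollary}

\begin{proof}
A path from $A$ to $B$ through $C$ is a path from some $s\in A$ to some $t\in B$ through $C$.
\end{proof}

The next result shows that nontrivial conditional independence always comes from deterministic relations.

\begin{corollary}\label{cor:det}
Suppose that $\bfxi_A\ci\bfxi_B\mid\bfxi_C$, where $A,B,C$ are disjoint and $C$ is finite and nonempty. Then:
\begin{itemize}
\item[(i)] $\nu(f_C=0,\ f_A\ne0,\ f_B\ne0)=0$;
\item[(ii)] for almost every $y\ne0$ with respect to the image of $\nu$ under $f\mapsto f_C$, at least one of $f_A$ and $f_B$ is almost surely constant under $\nu(\,\cdot\mid f_C=y)$.
\end{itemize}
\end{corollary}

\begin{proof}
If $\nu(f_C=0,\,f_s>0,\,f_t>0)>0$, then by homogeneity $s$ and $t$ are adjacent in every $G_x$. This proves (i).

Suppose that (ii) fails. Then there are $s\in A$, $t\in B$, a nonempty $I\subset C$, some $\varepsilon>0$ and a set $Y$ of positive measure with the following properties. Every $y\in Y$ exceeds $\varepsilon$ on $I$ and vanishes on $C\setminus I$. Under $\nu(\,\cdot\mid f_C=y)$,
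\[
\esssup f_s>\max(\varepsilon,\essinf f_s),\qquad\esssup f_t>\max(\varepsilon,\essinf f_t).
\]
Consider the event that one point $f\in\Phi$ has $f_C\in Y$ and that all other points are below $\varepsilon$ on $C\cup\set{s,t}$. It has positive probability. Given this event and $\bfxi_C=x$, the function $f$ hits $I$ and has the law $\nu(\,\cdot\mid f_C=y)$, where $y=x$ on $I$ and $y=0$ elsewhere. Moreover $\xi_s\le\max(\varepsilon,f_s)$. So for a set of $x$ of positive probability we have $\ell_s(x)<\esssup f_s$, and likewise for $t$. Both $s$ and $t$ are then adjacent to every $c\in I$, contrary to Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
The graphical models of \cite{eh,eis} require $f_A$ and $f_B$ to be conditionally independent under $\nu$, given $f_C$. Ordinary conditional independence in $\bfxi$ thus implies this property, but only in the degenerate form in which one of the two factors is a point mass.
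\end{remark}

\subsection{Max-Stable Vectors with a Density}

Let $G$ be the graph on $T$ in which distinct sites $s,t$ are adjacent if their extremal coefficient satisfies $\norm{1_{\set{s,t}}}_D<2$. Equivalently, $\nu(f_s>0,\,f_t>0)>0$, that is, $\xi_s$ and $\xi_t$ are dependent.

\begin{theorem}\label{thm:ac}
Let $T$ be finite and let $\bfxi$ have a Lebesgue density. For disjoint $A,B,C\subset T$ with $C\neq\emptyset$ we have $\bfxi_A\ci\bfxi_B\mid\bfxi_C$ if, and only if, $G$ contains no path from $A$ to $B$ through $C$.
\end{theorem}

If $C=T\setminus(A\cup B)$, the condition means that $T$ splits into two independent groups of sites, one containing $A$ and the other $B$. This contains the theorem of Papastathopoulos and Strokorb \cite{ps}. It needs neither positivity nor continuity of the density, and it is an equivalence.

\begin{proof}
Almost every $G_x$ is a subgraph of $G$, which gives sufficiency. For necessity let $s=c_0,c_1,\dots,c_k,c_{k+1}=t$ be a shortest path in $G$ from $A$ to $B$ through $C$. We may assume that $T=C\cup\set{s,t}$. We construct a set of $x$ of positive probability for which this is a path in $G_x$.

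Proposition \ref{prop:dem}, applied to an arbitrary conditioning set $F$ and the scenario $\set F$, shows that $\nu_F$ is absolutely continuous. Hence the cores are singletons. Also, the restriction of $\nu$ to the face $\set{f>0\text{ on }F,\ f=0\text{ off }F}$ has a homogeneous density $h_F$. For $I\subset F\cap C$ and almost every $x$, the measure $W_I$ dominates a positive multiple of the measure with density $h_F$ on the section $\set{f=x\text{ on }I,\ f<x\text{ on }C\setminus I}$ of this face.

For $0\le j\le k$ choose a face $F_j\supset\set{c_j,c_{j+1}}$ of positive measure. The sites of $F_j$ are pairwise adjacent in $G$, so $F_j$ contains no other vertex of the path. Let $g^j$ be a Lebesgue density point of the cone $S_j:=\set{h_{F_j}>0}$, extended by zero off $F_j$. Rescale these points successively so that $g^{j-1}$ and $g^j$ agree at $c_j$ for $1\le j\le k$. For $c\in C$ put $y_c:=\max_jg^j_c$, and let
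\[
I_j:=\set{c\in C\cap F_j:g^j_c=y_c},\qquad C_1:=\bigcup_jI_j,\qquad C_0:=C\setminus C_1 .
\]
Then $c_j\in I_{j-1}\cap I_j$ for $1\le j\le k$. Let $\varepsilon>0$ be less than half of every positive coordinate of the $g^j$.

By the density property and Fubini's theorem, for small $\delta>0$ there is a set of positive measure of vectors $x_{C_1}$, within distance $\delta$ of $y_{C_1}$, such that all the sections
\[
\Sigma_j:=\set{f\in S_j:\ f=x\text{ on }I_j,\ \norm{f-g^j}_\infty<\delta}
\]
have positive Lebesgue measure in the coordinates $F_j\setminus I_j$. (If $F_j=I_j$, this means that $\Sigma_j$ is nonempty.) If $\delta$ is small enough, then $x>\varepsilon$ on $C_1$. Moreover every $f\in\Sigma_j$ satisfies $f>\varepsilon$ on $F_j$ and $f<x$ on $C\setminus I_j$, whatever the positive values of $x$ on $C_0$ are. Thus $W_{I_j}(\Sigma_j)>0$.

Put $O:=\set{f<\varepsilon\text{ on }T}$. With positive probability all points of $\Phi$ lie in $O$. If $C_0\ne\emptyset$, apply \eqref{eq:polymer} and Lemma \ref{lem:her} with the conditioning set $C_0$. This gives a set of positive measure of vectors $x_{C_0}$ with $W_{\set c}(O)>0$ for all $c\in C_0$. These inequalities persist for the conditioning set $C$, because $x>\varepsilon$ on $C_1$.

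For almost every $x=(x_{C_1},x_{C_0})$ so obtained, Lemma \ref{lem:her} shows that all singletons have positive mass. So these $x$ belong to $\mathcal X$ and form a set of positive probability. The sites $c_j$ and $c_{j+1}$ are adjacent in $G_x$ for $1\le j<k$, since both lie in $I_j$.

Let $a\ge\varepsilon$ be the essential infimum of $f_s$ on $\Sigma_0$, and let $a'>a$. Then $W_{\set c}(f_s<a')>0$ for every $c\in C$. For $c\in I_0$ this follows from Lemma \ref{lem:her}. For $c\in I_j$ with $j\ge1$ it follows from the same lemma, as $f_s=0$ on $\Sigma_j$. For $c\in C_0$ it follows from $W_{\set c}(O)>0$. By \eqref{eq:ell}, $\ell_s\le a$. The coordinate $f_s$ has a density on $\Sigma_0$, so $f_s>\ell_s$ almost everywhere on $\Sigma_0$. In the same way $f_t>\ell_t$ almost everywhere on $\Sigma_k$.

This supplies the first and the last edge of the path, or the single edge $st$ if $k=0$. Now apply Theorem \ref{thm:main}.
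\end{proof}

\subsection{Markov Processes in $C[0,1]$}\label{subsec:markov}

For a single conditioning site the criterion takes an explicit form. It extends the characterization of \cite{dem14} to processes that need not be stationary.

\begin{corollary}\label{cor:one}
We have $\bfxi_A\ci\bfxi_B\mid\xi_c$ if, and only if, possibly after interchanging $A$ and $B$,
\[
\xi_t=\max(\alpha_t\xi_c,\zeta_t),\qquad t\in B,
\]
with constants $\alpha_t\in[0,1]$ and a process $(\zeta_t)_{t\in B}$ that is independent of $(\bfxi_A,\xi_c)$. In this case one may take $\alpha_t$ such that $Z_t=\alpha_tZ_c$ almost surely on $\set{Z_c>0}$.
\end{corollary}

\begin{proof}
Sufficiency is clear. Conversely, Corollary \ref{cor:det}(ii) and homogeneity show that for one of the two sets, say $B$, we have $f_t=\alpha_tf_c$, $t\in B$, for $\nu$-almost every $f$ with $f_c>0$. By \eqref{eq:nu} this is the stated property of $\bfZ$, and $\alpha_t=E(Z_t;Z_c>0)\le1$.

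Let $\zeta_t$ be the maximum of $f_t$ over those $f\in\Phi$ with $f_c=0$ and $f_B\ne0$, or zero if there are none. By Corollary \ref{cor:det}(i) these functions vanish on $A$. So $(\bfxi_A,\xi_c)$ depends only on the other points of $\Phi$.
\end{proof}

Now let $\bfeta$ be a standard max-stable process in $C[0,1]$. It has a continuous generator $\bfZ$ with $E(\norm{\bfZ}_\infty)<\infty$, see \cite{ghv,afh}.

\begin{theorem}
The process $\bfeta$ is a Markov process if, and only if, $\norm\cdot_D=\norm\cdot_\infty$, that is, $\eta_t=\eta_0$ for all $t$ almost surely.
\end{theorem}

\begin{proof}
Only necessity needs a proof. Call $c\in(0,1)$ \emph{forward} if for each $t>c$ the ratio $Z_t/Z_c$ is almost surely constant on $\set{Z_c>0}$. The constant is then at most $1$. Call $c$ \emph{backward} if the same holds for each $t<c$. By Corollary \ref{cor:one}, applied to the rational times on either side of $c$, and by continuity, every $c$ is forward or backward. By dominated convergence there is $\delta>0$ such that $P(Z_s>0,\,Z_t>0)>0$ whenever $\abs{s-t}\le\delta$.

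Let $c$ be forward and $c<t\le\min(c+\delta,1)$. Let $r\in(c,t)$ be rational with $P(Z_c=0,\,Z_r>0)>0$. Then $Z_c/Z_r$ is not constant on $\set{Z_r>0}$, so $r$ is forward, and $Z_t\le Z_r$ almost surely on $\set{Z_r>0}$. Hence, almost surely on $\set{Z_c=0}$, no rational $r\in(c,t)$ satisfies $0<Z_r<Z_t$. By continuity this forces $Z_t=0$ on $\set{Z_c=0}$. So $Z_t$ is a constant multiple of $Z_c$, and taking expectations gives $Z_t=Z_c$ almost surely.

Backward points are treated symmetrically. Every $c\in(0,1)$ thus lies in an interval on which $\bfZ$ is almost surely constant, and which has length $\delta$ or contains $0$ or $1$. The maximal such intervals are closed, disjoint and finite in number, and they cover $(0,1)$. So there is only one of them.
\end{proof}

\section{Conditioning on a Closed Set}\label{sec:closed}

Let now $T$ be a compact metric space and $\bfZ$ a continuous generator with $E(\norm{\bfZ}_\infty)<\infty$. We regard $\nu$ as a measure on the nonzero nonnegative continuous functions, equipped with the sup-norm. The process $\bfxi$ is continuous and strictly positive \cite{ghv}.

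Let $C\subset T$ be closed and nonempty. The number $K$ of points of $\Phi$ that attain $\bfxi$ somewhere on $C$ is finite, but in general unbounded. The Mecke formula gives the following analog of Proposition \ref{prop:dem} (see \cite{dem13}). On $\set{K=k}$ these extremal functions have the law
\begin{equation}\label{eq:ext}
\frac1{k!}\,e^{-V(x)}\,\nu(df^1)\cdots\nu(df^k),\qquad x:=\max_if^i_C,
\end{equation}
restricted to the configurations in which each $f^i$ attains $x$ somewhere on $C$. Here $V(x)=\nu(f_C\not<x)$ as before. Given the extremal functions, the other points are Poisson with intensity $W_\emptyset=\nu|_{\set{f_C<x}}$.

The polynomials of Section \ref{sec:main} now become power series. The next lemma shows that they can still be told apart from exponentials. We write $P_x$ and $E_x$ for conditioning on $\bfxi_C=x$.

\begin{lemma}\label{lem:type}
For almost every $x$ we have $\log E_x(\lambda^K)=o(\lambda)$ as $\lambda\to\infty$.
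\end{lemma}

\begin{proof}
Fix $\delta>0$ and put $M:=\nu(\norm f_\infty>\delta)<\infty$. Consider $k$ independent functions with law $\nu(\,\cdot\cap\set{\norm f_\infty>\delta})/M$. Let $\pi_k$ be the probability that each of them is the largest at some site at which it exceeds $\delta$. By \eqref{eq:ext},
\[
P\Big(K=k,\ \min_{c\in C}\xi_c>\delta\Big)\le M^k\pi_k/k! .
\]
We claim that $\pi_k^{1/k}\to0$.

Write $f=rw$ with $r=\norm f_\infty$. Then $r$ and $w$ are independent, and $\log r$ has a density bounded by $1$. Let $0<\varepsilon<1/4$ and choose $r_0$ with $P(r>r_0)<\varepsilon$. By separability there are disjoint Borel sets $S_1,\dots,S_n$ of diameter less than $\varepsilon\delta/r_0$ whose union contains $w$ with probability greater than $1-\varepsilon$. Call $f$ \emph{good} if $r\le r_0$ and $w\in\bigcup_iS_i$.

Let $rw$ and $r'w'$ be good, with $w,w'$ in the same $S_i$. Suppose that $rw_c\ge r'w'_c$ and $rw_c>\delta$ at some site $c$. Then $w_c>\delta/r_0$, so $w'_c\ge(1-\varepsilon)w_c$ and $r\ge(1-\varepsilon)r'$. On the event defining $\pi_k$, all good functions belonging to $S_i$ thus have norms within a factor $1-\varepsilon$ of the largest among them.

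There are at most $(k+1)^n$ ways to choose the indices of these largest functions. Given their values, each other function has to be not good or to have its norm in the prescribed window. This has probability at most $2\varepsilon-\log(1-\varepsilon)\le4\varepsilon$. So $\pi_k\le(k+1)^n(4\varepsilon)^{k-n}$, which proves the claim.

Consequently $E(K!\,R^K;\min_{c\in C}\xi_c>\delta)<\infty$ for all $R,\delta>0$. For almost every $x$ we obtain $E_x(K!\,R^K)<\infty$ for all $R$, and therefore $E_x(\lambda^K)\le E_x(K!\,R^K)\,e^{\lambda/R}$.
\end{proof}

\begin{theorem}\label{thm:closed}
Let $s,t\notin C$ be distinct and suppose that $\xi_s\ci\xi_t\mid\bfxi_C$. Then, almost surely, every point of $\Phi$ that attains $\bfxi$ at both $s$ and $t$ attains $\bfxi$ somewhere on $C$.
\end{theorem}

\begin{proof}
Replacing $\nu$ by $\lambda\nu$ turns $\bfxi$ into a copy of $\lambda\bfxi$, so it preserves the conditional independence. By \eqref{eq:ext} it multiplies the law of the extremal functions by $\lambda^Ke^{-(\lambda-1)V(\bfxi_C)}$. In particular the laws of $\bfxi_C$ for different $\lambda$ are equivalent. Put
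\[
Q_{ab}(\lambda):=E_x\big(\lambda^K;\ f_s<a\text{ and }f_t<b\text{ for all extremal }f\big).
\]
As in Step 1 of the proof of Theorem \ref{thm:main}, equation \eqref{eq:exp} holds for almost every $x$ and all rational $\lambda,a,b>0$.

If $Q_{ab}(1)>0$, then for $\lambda\ge1$ the left side of \eqref{eq:exp} is at least $Q_{ab}(1)e^{\lambda\Delta}$. The right side is at most $(E_x(\lambda^K))^2$. Lemma \ref{lem:type} gives $\Delta=0$. Now $P_x$-almost surely $Q_{ab}(1)>0$ for all rational $a>\xi_s$ and $b>\xi_t$. Since the margins of $\nu$ have no atoms in $(0,\infty)$, we conclude that
\[
\nu\big(f_C<\bfxi_C,\ f_s\ge\xi_s,\ f_t\ge\xi_t\big)=0\quad\text{almost surely.}
\]
By the Mecke formula, the expectation of the left side is the expected number of points of $\Phi$ that violate the assertion.
\end{proof}

\begin{example}
Suppose that $\supp\nu$ contains strictly positive functions $f$ and $g$ with $f<g$ on $C$, $f_s>g_s$ and $f_t>g_t$. With positive probability $\Phi$ has one point close to $f$ and one close to $g$, while all other points are uniformly small. By Theorem \ref{thm:closed}, $\xi_s$ and $\xi_t$ are then not conditionally independent, given $\bfxi_C$.

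This applies to the Brown--Resnick process \cite{ksh} on $[0,1]$ with generator $Z_t=\exp(B_t-\operatorname{Var}(B_t)/2)$, where $\bm B$ is a fractional Brownian motion with Hurst index in $(0,1)$. The support of $\bm B$ consists of all continuous functions vanishing at $0$, so $\supp\nu$ contains every strictly positive continuous function. Hence no closed set $C$ makes two sites outside $C$ conditionally independent, even if $C$ covers almost all of the interval between them.
\end{example}

We do not know whether the path criterion of Theorem \ref{thm:main} has a full analog for infinite $C$. Our proof expands around the finest hitting scenario, which need not exist in that case.

\end{document}
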